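# A short proof of the zero-one law for finite metric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldbring, Hart and Kruckman proved an approximate zero-one law in continuous logic for uniformly random finite metric spaces of diameter at most 1. Their proof rests on a theorem of Kozma, Meyerovitch, Peled and Samotij, proved by entropy methods, that with high probability all distances are at least $1/2-o(1)$. We give a short proof of the zero-one law that includes a proof of this input. The only non-elementary tool is the Brunn–Minkowski inequality. The argument also gives a rate of convergence, and improves the error in the minimum distance from $O(n^{-1/30})$ to $O(n^{-1/2}\log n)$, which is optimal up to the logarithm.

## 1. Introduction

Put $N=\binom n2$, and let $M\subseteq[0,1]^N$ be the polytope of vectors $d=(d_{ij})$ satisfying all triangle inequalities. It contains $[\frac12,1]^N$ and is invariant under permutations of $\{1,\dots,n\}$. Let $d$ be a uniformly random point of $M$, with law $\nu$. Almost surely $d$ defines a metric space $X_n$ on $\{1,\dots,n\}$.

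All metric spaces below are nonempty and have diameter at most 1. *Formulas* are built from the expressions $d(x,y)$ using continuous connectives $[0,1]^s\to[0,1]$ and the quantifiers $\sup$ and $\inf$. A *sentence* $\sigma$ is a formula without free variables, and $\sigma^X$ is its value in $X$.

Goldbring, Hart and Kruckman [4] define a theory $T_{\rm AS}$ whose axioms say the following.

- **(A1)** Distinct points are at distance at least $\frac12$.
- **(A2)** Let $y_1,\dots,y_{k+1}$ be the distinct points of a finite metric space satisfying (A1), and let $\varepsilon>0$. Whenever $|d(a_i,a_j)-d(y_i,y_j)|<\varepsilon$ for all $i<j\le k$, we have
$$\inf_{a_{k+1}}\ \max_{i<j\le k+1}|d(a_i,a_j)-d(y_i,y_j)|\le\varepsilon .$$

We prove their main theorem, with a rate added.

**Theorem A.** *The theory $T_{\rm AS}$ has a model, and each sentence $\sigma$ takes the same value $\sigma^{\rm AS}$ in all its models. For every $\sigma$ and $\varepsilon>0$ there are $C,c>0$ such that, for all $n$,*
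$$\mathbb P\big(|\sigma^{X_n}-\sigma^{\rm AS}|\ge\varepsilon\big)\le Ce^{-c\sqrt n}.$$

The main difficulty is to show that $X_n$ has no short distances.

**Theorem B.** *For all sufficiently large $n$ and all $t>0$,*
$$\mathbb P\Big(\min_{i<j}d_{ij}\le\tfrac12-t\Big)\le n^2e^{-t\sqrt n/120}.$$

### Previous work

Theorem A, without a rate, is proved in [4] using a volume estimate for the axioms (A2), Ehrenfeucht–Fraïssé games and the compactness theorem. The absence of short distances is quoted there from Kozma, Meyerovitch, Peled and Samotij [6, Theorem 1.3]. This step cannot be bypassed, since Theorem A applies to the sentence expressing (A1).

The proof in [6] uses a pigeonhole argument for conditional entropies, Kullback–Leibler estimates, and a theorem on entropy-maximising product measures almost supported on a convex set. These control one fixed distance. A further combinatorial argument then controls all distances at once. The result is that, with high probability, $\frac12-\min d_{ij}$ is $O(n^{-1/30})$. The same paper proves a lower bound of order $n^{-1/2}$ and asks for the true order.

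I know of no proof of the zero-one law other than the combination of [4] and [6]. Mubayi and Terry [7] proved a discrete analogue, for distances in $\{1,\dots,r\}$ with $r$ fixed and even, using the regularity lemma. Koponen [5] proved a convergence law in continuous logic for structures with independent entries. Neither result applies to $\nu$.

### What is new

The main contribution is the proof of Theorem B in Section 2. It replaces both the entropy argument and the combinatorial argument of [6] by three short steps.

1. Counting facets shows that each coordinate projection of $M$ has exactly twice the volume of $M$.
2. Resampling two sides of one triangle then shows that $d_{12}$ is nearly uniform on $[\frac12,1]$.
3. Convexity turns this into an exponential tail bound, so a union bound handles all pairs.

Taking $t=360\,n^{-1/2}\log n$ in Theorem B answers the question from [6] up to a logarithmic factor.

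Several ideas are borrowed. The guiding idea that the sides of a triangle become nearly independent after suitable conditioning comes from [6]. Deriving exponential tails from log-concavity is classical; see Borell [1]. Section 3 is the volume comparison of [4] in conditional form, and follows Fagin's extension-axiom method [2]. Section 4 is the usual back-and-forth argument, applied directly to finite spaces so that neither games nor compactness are needed.

The one result we quote is the **Brunn–Minkowski inequality** [3]: for nonempty compact convex sets $K,L\subseteq\mathbb R^N$ and $0<\theta<1$,
$$|\theta K+(1-\theta)L|\ge|K|^\theta|L|^{1-\theta}.$$
Here and below, $|\cdot|$ applied to a convex set denotes volume in the appropriate dimension. We write $\|\mu-\mu'\|=\sup_E|\mu(E)-\mu'(E)|$ for total variation distance.

## 2. There are no short distances

Assume $n\ge4$. Given all the other coordinates, $d_{ij}$ is uniform on the interval
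$$I_{ij}=\Big[\max_{k\ne i,j}|d_{ik}-d_{jk}|,\ \ \min\big\{1,\min_{k\ne i,j}(d_{ik}+d_{jk})\big\}\Big].\tag{1}$$
This interval has positive length almost surely.

**Lemma 1.** $\mathbb E|I_{12}|\ge\frac12$.

*Proof.* The polytope $M$ is defined by the inequalities $d_{ij}\le1$ and $d_{ij}\le d_{ik}+d_{jk}$, since nonnegativity follows by adding two triangle inequalities. Call the corresponding faces *top faces* and *triangle faces*. By symmetry, all top faces have the same $(N-1)$-dimensional volume $a$, and all triangle faces have the same volume, which we write as $\sqrt3\,b$. The unit normal of a triangle face has three nonzero entries, each $\pm1/\sqrt3$. So its projection along any of these three coordinates has volume $b$.

The origin lies on every triangle face. Hence $M$ is the union of $N$ pyramids with disjoint interiors, each with apex $0$, height 1, and a top face as its base. Therefore
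$$|M|=N\cdot\frac aN=a.$$

Let $\Pi$ be the projection of $M$ along the coordinate $d_{12}$. Up to null sets, $\Pi$ is tiled by the projections of the faces that bound $d_{12}$ from below. These are $2(n-2)$ triangle faces. It is also tiled by the projections of the faces that bound $d_{12}$ from above, namely one top face and $n-2$ triangle faces. Thus
$$|\Pi|=2(n-2)b=a+(n-2)b,$$
and so $|\Pi|=2a=2|M|$.

Regard $w=|I_{12}|$ as a function on $\Pi$, so that $\int_\Pi w=|M|$. By Cauchy–Schwarz,
$$\mathbb E|I_{12}|=\frac1{|M|}\int_\Pi w^2\ \ge\ \frac{|M|}{|\Pi|}=\frac12.\qquad\square$$

**Lemma 2.** *The law of $d_{12}$ is within total variation distance $\eta=60/\sqrt n$ of the uniform law on $[\frac12,1]$.*

*Proof.* Put $p=1/(n-2)$ and $\zeta=\sqrt{20p}$. For each side $ij$ of the triangle $123$, define $J_{ij}=[\ell_{ij},u_{ij}]$ by formula (1), but using only $k\ge4$. Then $I_{ij}\subseteq J_{ij}\subseteq[0,1]$, and none of the three intervals $J_{ij}$ depends on $d_{12}$, $d_{13}$ or $d_{23}$.

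If $I_{ij}\ne J_{ij}$, then among all $k\neq i,j$ the third vertex of the triangle is the unique maximiser of $|d_{ik}-d_{jk}|$ or the unique minimiser of $d_{ik}+d_{jk}$. By symmetry, each of these two events has probability at most $p$.

*Resampling.* Let $R_{ij}$ be the random operation that replaces $d_{ij}$ by a fresh uniform point of $J_{ij}$. Using $I_{ij}$ instead would preserve $\nu$, so
$$\|\nu R_{ij}-\nu\|\le\mathbb P(I_{ij}\ne J_{ij})\le2p.\tag{2}$$
Applying the same random operation to two laws cannot increase their distance. Hence
$$\|\nu R_{12}R_{23}-\nu\|\le\|\nu R_{12}R_{23}-\nu R_{23}\|+\|\nu R_{23}-\nu\|\le4p.$$

The event $\{d_{12}+d_{23}<u_{13}\}$ has $\nu$-probability at most $p$, because it makes $k=2$ the unique minimiser of $d_{1k}+d_{3k}$. After both resamplings, its probability is therefore at most $5p$.

Put $S=\ell_{12}+\ell_{23}-u_{13}$ and $S^\pm=\max(\pm S,0)$, so that $S^-\le1$. The event occurs if both fresh values exceed the left endpoints of their intervals by less than $S^-/2$. Given $d$, the fresh values are independent and uniform on intervals of length at most 1, so this has conditional probability at least $(S^-/2)^2$. Thus $\mathbb E[(S^-)^2]\le20p$, and
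$$\mathbb ES^-\le\zeta.$$

*Locating the endpoints.* By symmetry and Lemma 1,
$$\mathbb ES+\mathbb E(1-u_{13})=1-2\,\mathbb E|J_{12}|\le0.$$
Therefore $\mathbb ES^++\mathbb E(1-u_{13})\le\mathbb ES^-\le\zeta$. Since $1-u_{13}\ge0$ and
$$\ell_{12}+\ell_{23}-1=S^+-S^--(1-u_{13}),$$
we obtain
$$\mathbb E|u_{13}-1|\le\zeta,\qquad \mathbb E|\ell_{12}+\ell_{23}-1|\le2\zeta.$$
The same bounds hold after any permutation of $1,2,3$. The identity
$$2\ell_{12}-1=(\ell_{12}+\ell_{13}-1)+(\ell_{12}+\ell_{23}-1)-(\ell_{13}+\ell_{23}-1)$$
then gives $\mathbb E|\ell_{12}-\frac12|\le3\zeta$.

*Conclusion.* The distance between the uniform laws on $J=[\ell,u]$ and $K=[\frac12,1]$ is
$$1-\frac{|J\cap K|}{\max(|J|,|K|)}\ \le\ \frac{|J\triangle K|}{|K|}\ \le\ 2\big(|\ell-\tfrac12|+|u-1|\big).$$
Averaging over $J=J_{12}$ shows that the resampled value of $d_{12}$ has law within $8\zeta$ of uniform on $K$. By (2), the law of $d_{12}$ itself is within $8\zeta+2p\le9\zeta\le60/\sqrt n$, where the last step uses $p\le2/n$. $\square$

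**Proof of Theorem B.** Let $M(s)=M\cap\{d_{12}\le s\}$ and $F(s)=|M(s)|/|M|=\mathbb P(d_{12}\le s)$. Convexity of $M$ gives
$$\theta M(s)+(1-\theta)M(s')\subseteq M\big(\theta s+(1-\theta)s'\big),$$
so $F$ is log-concave by Brunn–Minkowski.

Take $n$ large enough that $\eta\le\frac14$. By Lemma 2,
$$F(\tfrac12)\le\eta,\qquad F(\tfrac12+2\eta)\ge4\eta-\eta=3\eta.$$
With $\theta=2\eta/(t+2\eta)$, we have $\frac12=\theta(\frac12-t)+(1-\theta)(\frac12+2\eta)$. Hence $\eta\ge F(\frac12-t)^\theta(3\eta)^{1-\theta}$, which rearranges to
$$F(\tfrac12-t)\le\eta\,3^{-t/(2\eta)}\le\eta\,e^{-t\sqrt n/120}.\tag{3}$$
A union bound over the $N$ pairs finishes the proof. $\square$

## 3. The extension property

For an integer $m\ge1$, call a metric space $X$ **$m$-rich** if the following hold.

- **(R1)** Distinct points are at distance at least $\frac12-\frac1m$.
- **(R2)** For every set $A\subseteq X$ of at most $m$ points and every $r:A\to[\frac12,1]$, some $x\notin A$ satisfies $|d(a,x)-r(a)|\le\frac1m$ for all $a\in A$.

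Both conditions become stronger as $m$ increases.

**Lemma 3.** *For each $m$ there are $C,c>0$ such that $X_n$ is $m$-rich with probability at least $1-Ce^{-c\sqrt n}$.*

*Proof.* By adjusting $C$, we may assume $n$ is large. Fix $0<\delta<\frac1{2m}$ so small that
$$\rho:=\frac{(\frac12+\delta)^m-(2m)^{-m}}{(\frac12-\delta)^m}<1.$$
This is possible because $\rho\to1-m^{-m}$ as $\delta\to0$. Let $D$ be the event that all $d_{ij}\ge\frac12-\delta$. It implies (R1).

Divide $[\frac12,1]^m$ into $m^m$ cubes of side $\frac1{2m}$. For (R2), it suffices that for every $m$-element set $A$ and every such cube $Q$, some $x\notin A$ has $(d_{ax})_{a\in A}\in Q$. Fix $A$ and $Q$, and let $B$ be the event that $D$ holds but no such $x$ exists.

Condition on the distances within $A$ and within its complement. We may assume they are all at least $\frac12-\delta$, as otherwise $B$ is impossible. The $m(n-m)$ cross distances are then uniform on a set containing
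$$[\tfrac12+\delta,1]^{m(n-m)}.$$
Indeed, for such cross distances, any two sides of a triangle meeting both parts sum to at least 1. On $B$, the cross distances lie in
$$\big([\tfrac12-\delta,1]^m\setminus Q\big)^{n-m}.$$
Comparing volumes gives $\mathbb P(B)\le\rho^{n-m}$. By Theorem B and a union bound over $A$ and $Q$,
$$\mathbb P(X_n\text{ is not $m$-rich})\le n^2e^{-\delta\sqrt n/120}+n^mm^m\rho^{n-m}.\qquad\square$$

## 4. The zero-one law

Call tuples $\bar a\in X^k$ and $\bar b\in Y^k$ **$m$-close** if $|d(a_i,a_j)-d(b_i,b_j)|\le\frac1m$ for all $i,j$.

**Lemma 4.** *For every formula $\varphi(x_1,\dots,x_k)$ and $\varepsilon>0$ there is $m$ such that*
$$|\varphi^X(\bar a)-\varphi^Y(\bar b)|\le\varepsilon$$
*whenever $X,Y$ are $m$-rich and $\bar a,\bar b$ are $m$-close.*

*Proof.* We use induction on $\varphi$. The atomic case is immediate, and connectives are handled by uniform continuity.

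Suppose $\varphi$ is $\sup_y\psi(\bar x,y)$ or $\inf_y\psi(\bar x,y)$. Let $m_0$ work for $\psi$ and $\varepsilon$, and put $m=\max(2m_0,k,5)$. Let $X,Y$ be $m$-rich and $\bar a,\bar b$ be $m$-close. By symmetry between $X$ and $Y$, it suffices to find, for each $a\in X$, a point $b\in Y$ such that $(\bar a,a)$ and $(\bar b,b)$ are $m_0$-close.

If $a=a_i$ for some $i$, take $b=b_i$. Otherwise set
$$r(b_i)=\max\{\tfrac12,d(a_i,a)\}.$$
This is well defined: if $b_i=b_j$, then $d(a_i,a_j)\le\frac1m<\frac12-\frac1m$, so $a_i=a_j$. By (R1), $r(b_i)$ is within $\frac1m$ of $d(a_i,a)$. By (R2), some $b\in Y$ has $d(b_i,b)$ within $\frac1m$ of $r(b_i)$ for every $i$. The total error is at most $\frac2m\le\frac1{m_0}$. $\square$

**Proof of Theorem A.** To construct a model, give the pairs of $\mathbb N$ independent uniform distances in $[\frac12,1]$. The result is a complete metric space satisfying (A1). Almost surely it is $m$-rich for every $m$, because for each of the countably many pairs $(A,Q)$ as in Lemma 3, there are infinitely many independent candidates for $x$. This gives (A2) when the $a_i$ are distinct. If two of them coincide, the hypothesis of (A2) forces $\varepsilon>\frac12$, and any $a_{k+1}\notin\{a_1,\dots,a_k\}$ works. So $T_{\rm AS}$ has a model.

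Next, every model of $T_{\rm AS}$ is $m$-rich for every $m$. Condition (R1) follows from (A1). For (R2), apply (A2), with tolerance $\frac1{4m}$, to the space obtained from $A$ by adding a point at distances $r$. This yields $x$ with all errors less than $\frac1{2m}$, and such an $x$ cannot lie in $A$.

Now fix $\sigma$ and $\varepsilon>0$. Lemma 4 with $k=0$ gives $m$ such that $|\sigma^X-\sigma^Y|\le\varepsilon/2$ for all $m$-rich $X$ and $Y$. Since $\varepsilon$ is arbitrary, all models of $T_{\rm AS}$ give $\sigma$ the same value $\sigma^{\rm AS}$. Moreover, $|\sigma^{X_n}-\sigma^{\rm AS}|\le\varepsilon/2$ whenever $X_n$ is $m$-rich. Lemma 3 completes the proof. $\square$

**Remark.** The volume upper bound of [6, Theorem 1.2] also follows from (3). Put $g(x)=\sqrt n\max(\frac12-x,0)$. Integrating (3) over $t$ gives $\mathbb Eg(d_{12})=O(n^{-1/2})$. By Jensen's inequality,
$$|M|\,e^{-N\,\mathbb Eg(d_{12})}\le\int_Me^{-\sum_{i<j}g(x_{ij})}\,dx\le\Big(\int_0^1e^{-g}\Big)^N\le\big(\tfrac12+n^{-1/2}\big)^N.$$
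Hence $|M|\le2^{-N}e^{O(n^{3/2})}$.
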